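\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Co}{\mathit{Co}_3}
\newcommand{\f}{\mathbb{F}_2}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\Spin}{\mathrm{Spin}(7)}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[The mod-$2$ cohomology of Conway(3) by hand]{The Mod-$2$ Cohomology Ring of the Third Conway Group without Machine Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
King, Green and Ellis determined the mod-$2$ cohomology ring of $\Co$ by
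computer and found it to be Cohen--Macaulay. We prove their theorem by hand.
The Cohen--Macaulay property follows from counting subgroups of the Weyl group
of $E_7$. The ring is then a subring of four rings of invariants, cut out by
three conditions.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Adem and Milgram showed that simple groups of $2$-rank three or less have
Cohen--Macaulay mod-$2$ cohomology, and that this can fail in rank
four~\cite{AM}. The Conway group $\Co$ has rank four. Benson found the rank four
Dickson invariants in its cohomology~\cite{Benson:Co3}, and asked whether they
are a regular sequence~\cite{Benson:Solomon}.

King, Green and Ellis showed that they are~\cite{KGE}. Their proof computes the
cohomology of a Sylow subgroup of order $2^{10}$ by machine, and then the stable
elements for four successively larger groups, running to degree $45$ in the last
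step. We know of no other proof. Here we obtain all of their theorem without a
computer.

\begin{theorem}
\label{thm:main}
Let $G=\Co$.
\begin{enumerate}
\item A minimal presentation of the commutative $\f$-algebra $H^*(G,\f)$ has $16$
generators and $71$ relations; one is given in Appendix~\ref{app}. The generator
degrees range from $3$ to $15$, and the highest relation is in degree~$33$.
\item The ring is Cohen--Macaulay, with depth and Krull dimension~$4$.
\item There are four conjugacy classes of maximal elementary abelian
$2$-subgroups, all of rank~$4$. They detect the cohomology, and the nilradical
is zero.
\item The Poincar\'e series is
\[
P(t)=\frac{f(t)}{(1-t^8)(1-t^{12})(1-t^{14})(1-t^{15})},
\]
where $f$ has degree $45$, satisfies $f(t)=t^{45}f(1/t)$, and has the following
coefficients in degrees $0$ to $22$:
\[
1,0,0,1,1,1,2,3,3,4,4,6,7,8,9,10,10,11,13,12,14,15,13.
\]
\end{enumerate}
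\end{theorem}

\begin{remark}
The list in \cite{KGE} gives the $42$ nonzero coefficients of $f$, leaving out
the zeros in degrees $1$, $2$, $43$ and $44$. Our generators differ from those
of~\cite{KGE}. We found them by studying the presentation given there, but no
result of that paper is used in the proof.
\end{remark}

\noindent
There are two steps. First, $G$ has a subgroup $H$ of odd index which lies in
$\Spin$. Two fibrations show that $\dim H^*(\Spin/H)\le504$, and counting
elementary abelian subgroups gives the opposite inequality. This forces a
spectral sequence to collapse, which yields (2) and detection. Second, we write
down three conditions that the restrictions of a cohomology class must satisfy,
and solve them. Duality shows that there are no further conditions.

Several ingredients are borrowed. The embedding of the involution centralizer
in $\Spin$ was used by Benson~\cite{Benson:Co3}. Lemma~\ref{lemma:count} is a
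form of Borel's fixed point criterion~\cite{Borel}, and the rank in it is a case
of the degree formula of Lynn~\cite{Lynn}; see also~\cite{BD}. Looking for
conditions along hyperplanes goes back to Chang and Skjelbred~\cite{CS}. The ring
$J$ below is the cohomology of Janko's group $J_1$, studied by
Chapman~\cite{Chapman}, and the determinants in Section~\ref{sec:ring} are those
of M\`ui~\cite{Mui}.

Besides textbook material on root systems, invariants and Grassmannians, we
quote the following. Coefficients are in $\f$ unless otherwise stated.
\begin{itemize}
\item $\Co$ has two classes of involutions, 2A and 2B. Their centralizers are
the nonsplit extension $2{\cdot}\mathit{Sp}_6(2)$, which has odd index, and
$2\times M_{12}$. The group $\mathit{Sp}_6(2)$ has Schur multiplier of order $2$
and is the rotation subgroup of $W(E_7)$, where its involutions of trace $-1$ form
two classes~\cite{ATLAS}.
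\item $H^*(B\Spin)$ is polynomial on generators of degrees $4$, $6$, $7$,
$8$~\cite{Quillen:spin}.
\item The cohomology of a finite subgroup of a compact Lie group $L$ is finite
over $H^*(BL)$. Its minimal primes correspond to the classes of maximal
elementary abelian subgroups, with dimension equal to
rank~\cite{Quillen:spectrum}.
\item If the cohomology of a finite group is Cohen--Macaulay of dimension $r$,
then its Poincar\'e series satisfies $P(1/t)=(-t)^rP(t)$ \cite[Thm~1.1]{BC}.
\end{itemize}

\subsection*{Structure of the paper}
Section~\ref{sec:spin} has three general lemmas. Section~\ref{sec:group} treats
the group theory of $\Co$ and proves parts (2) and (3). In
Section~\ref{sec:ring} we identify the ring and finish the proof, leaving the
relations to Appendix~\ref{app}.

\section{Finite subgroups of $\Spin$}
\label{sec:spin}
\noindent
A \emph{rank four subgroup} will mean an elementary abelian subgroup of order
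$16$. We write $W_H(V)=N_H(V)/C_H(V)$. Let $z$ be the central involution of
$\Spin$, and let a bar denote the image in $\SO(7)$.

\subsection*{Frames and codes}
A \emph{frame} is a set of seven perpendicular lines in $\rr^7$. A \emph{word} is
a subset of even size, identified with the rotation that negates just those
lines. The lifts of two words to $\Spin$ commute if and only if the words meet
evenly, and a nonzero word lifts to involutions if and only if it has size four.
A \emph{code} is a three-dimensional space of words whose nonzero elements all
have size four.

Let $V\ni z$ be elementary abelian. The nontrivial elements of $\bar V$ have
trace $-1$, so $\bar V$ fixes a subspace of dimension $8/\abs{\bar V}-1$. Hence
$\Spin$ has $2$-rank four, and each rank four subgroup $V$ contains $z$. For such
a $V$ the space $\rr^7$ is the sum of the seven nontrivial characters of
$\bar V$. So $\bar V$ is a code in a unique frame, and its centralizer consists
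of the words. A code is its own annihilator among the words, so $V$ is
self-centralizing.

A code containing a given word of size four amounts to a bijection from the
three splittings of that word into pairs to the three pairs in its complement.
So each such word lies in $6$ codes, and a frame has $35\cdot6/7=30$ codes.

\subsection*{A counting criterion}

\begin{lemma}
\label{lemma:transfer}
Let $V_1,\ldots,V_n$ be nonconjugate self-centralizing rank four subgroups of a
finite group $H$. The image of $H^*(H)$ in $\prod_iH^*(V_i)^{W_H(V_i)}$ contains
a nonzero ideal of each factor.
\end{lemma}

\begin{proof}
Transfer to an elementary abelian group from a proper subgroup is zero. By the
double coset formula, the transfer of $x\in H^*(V_i)$ therefore restricts to zero
on $V_j$ for $j\ne i$, and to $\sum_{g\in W_H(V_i)}gx$ on $V_i$. These sums form
an ideal of the invariant ring, nonzero because the action is faithful.
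\end{proof}

\begin{lemma}
\label{lemma:count}
Let $H\le\Spin$ be finite, with $\nu$ rank four subgroups. Then
\[
\dim H^*(\Spin/H)\ge 21504\,\nu/\abs H.
\]
If equality holds, then $H^*(H)$ is Cohen--Macaulay of dimension four and is
detected on these subgroups.
\end{lemma}

\begin{proof}
Put $B=H^*(B\Spin)$. For a rank four subgroup $V$, the $B$-module $H^*(V)$ has
rank $4\cdot6\cdot7\cdot8=1344$. The class of $V$ has $\abs H/(16\abs{W_H(V)})$
members. By Lemma~\ref{lemma:transfer} the image of $H^*(H)$ in $\prod H^*(V)$
has rank
\[
\sum_{\text{classes}}1344/\abs{W_H(V)}=21504\,\nu/\abs H .
\]
The Serre spectral sequence of $\Spin/H\to BH\to B\Spin$ starts from a free
$B$-module of rank $\dim H^*(\Spin/H)$. This gives the inequality.

The first nonzero differential would have torsion-free image, and so would lower
the rank. In the case of equality there is therefore none, and $H^*(H)$ is free
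over $B$. The kernel of restriction then has rank zero, so it vanishes.
\end{proof}

\subsection*{Subgroups sharing a hyperplane}
Let $V$ be a rank four subgroup of a finite group $C\le\Spin$, and let $E\ni z$
have index two in $V$. Put $Y=N_C(V)\cap C_C(E)$ and $Z=[Y,V]$. Thus $Z\le E$
consists of $1$ and the centres of the transvections in $W_C(V)$ with axis $E$.

\begin{lemma}
\label{lemma:local}
For each $\zeta\in Z$ there is a unique rank four subgroup $V^\zeta$ with
$E<V^\zeta\le Y$ and $[V,V^\zeta]=\gen\zeta$. Write $s$ for the linear form on
$V^\zeta$ with kernel $E$.
\begin{enumerate}
\item A class in $H^1(Y)$ that vanishes on $E$ restricts to $\ell(\zeta)s$ on
$V^\zeta$, where $\ell\colon Z\to\f$ is an affine function.
\item $H^*(Y)$ is generated by $H^1(Y)$ and by classes which restrict to
$\lambda(\lambda+s)$ on every $V^\zeta$, where $\lambda$ is a linear form with
$\lambda|_E$ independent of $\zeta$.
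\end{enumerate}
\end{lemma}

\begin{proof}
Under $\bar E$ the space $\rr^7$ splits into a line and three planes. An element
preserving these centralizes $E$ if and only if it has the same determinant on
all three planes. So the centralizer of $E$ in $\Spin$ is $T\rtimes\gen r$, where
$T$ is a maximal torus with $2$-torsion subgroup $E$, and any $r\in V\setminus E$
inverts $T$. Hence $Y=A\rtimes\gen r$ with $A=\{a\in T\cap C: a^2\in E\}$.
Squaring is an isomorphism $A/E\to Z$, and $V^\zeta=\gen{E,ar}$ for $a^2=\zeta$.
This gives the first assertion and~(1).

The ring $H^*(A)$ is generated by $H^1(A)$ and the first Chern classes of
characters. The former extend to $Y$. Each character extends to a representation
$Y\to O(2)$ in which $r$ is a reflection, and the second Stiefel--Whitney class
of this extends the Chern class. On $V^\zeta$ the representation is the sum of
two lines, $\lambda$ and $\lambda+s$. Now apply the Leray--Hirsch theorem to
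$A\to Y\to\gen r$.
\end{proof}

\section{The third Conway group}
\label{sec:group}

\subsection*{The involution centralizer}
Let $W=W(E_7)=W^+\times\{\pm1\}$, of order $2903040$. The preimage $C$ of $W^+$
in $\Spin$ does not split, so we may identify it with the centralizer in
$G=\Co$ of a 2A element $z$.

Fix a frame and a code $K_4$ in it. We take as roots the vectors with one nonzero
coordinate $\pm2$, and those with coordinates $\pm1$ on a nonzero word of $K_4$
and $0$ elsewhere. All words lie in $W^+$. The stabilizer of the frame in $W$ is
$2^7{:}\GL_3(2)$, so the frame has $135$ conjugates.

There are $315$ subsystems $\Psi$ of type $D_4$, all conjugate, and $\Psi^\perp$
has type $3A_1$. The stabilizer of $\Psi$ is $(W(D_4)\times W(3A_1)).S_3$, where
$S_3$ permutes the three copies of $A_1$ and acts on $\Psi$ by triality. Call the
involution that negates the span of $\Psi$ and fixes $\Psi^\perp$ a
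\emph{$D_4$-involution}. In our frame, these are the nonzero words of $K_4$.

A lift of a $D_4$-involution has centralizer of order divisible by $2^9$, so it
is in class 2A. The lifts of the other involutions of trace $-1$ form one class
in $C$, because the two lifts of a word are conjugate. As $C$ has odd index, this
class lies in 2B.

\subsection*{A subgroup of odd index}
Let $H\le C$ be the stabilizer of $\Psi$, of order $9216$.

\begin{lemma}
\label{lemma:504}
$\dim H^*(\Spin/H)\le504$.
\end{lemma}

\begin{proof}
Identify $S(O(4)\times O(3))$ with $O(4)\times\SO(3)$ by
$(g,h)\mapsto(g,\det(h)h)$. Then $\bar H$ consists of the pairs in
$W(F_4)\times S_4$ with the same image in $S_3=W(F_4)/W(D_4)$. So there are fibre
bundles
\[
\Spin/H=\SO(7)/\bar H\longrightarrow X=\SO(7)/(O(4)\times S_4)
\longrightarrow\Gr,
\]
where $\Gr$ is the Grassmannian of $3$-planes in $\rr^7$. The fibres are
$F=O(4)/W(D_4)$ and $\SO(3)/S_4$. The monodromy on $H^*(F)$ is through
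$C_2\times S_3$, with $C_2=\pi_0O(4)$ acting on the left and $S_3$ on the right.

Take $\Psi$ to be the $24$ Hurwitz units, with $S^3\times S^3$ acting by left and
right multiplication. Let $\omega$ be a unit of order three. The rotations in
$W(D_4)$ come from $(Q_8\times Q_8)\gen{(\omega,\omega^{-1})}$, the reflection
$x\mapsto-\bar x$ swaps the two factors, and $(\omega,1)$ is a triality. Thus
\[
F=(\Sigma\times\Sigma)/\gen{(\omega,\omega^{-1})},\qquad\Sigma=S^3/Q_8 .
\]
In degrees $0$ to $3$, the $S_3$-module $H^*(\Sigma)$ is $\f,\St,\St,\f$, where
$\St$ is the two-dimensional simple module, which is projective. Over
$\mathbb F_4$ the three eigenspaces $L_j$ of $\omega$ on $H^*(\Sigma)$ are
two-dimensional, and $H^*(F)$ becomes $\bigoplus_jL_j\otimes L_j$. Here $C_2$
swaps the tensor factors. The group $S_3$ acts trivially on $L_0\otimes L_0$, and
the other two summands are the nontrivial eigenspaces of $(\omega,1)$. Therefore
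\[
H^*(F)\cong(\f\oplus\St)\otimes\Pi,\qquad\Pi=\f\oplus\f\oplus\f C_2 .
\]

The closed $3$-manifold $\SO(3)/S_4=\Sigma/S_3$ has Betti numbers $1,1,1,1$, and
its cohomology with coefficients in $\St$ is $(H^*(\Sigma)\otimes\St)^{S_3}$, of
dimension $2$. The monodromy of $X\to\Gr$ on these groups is trivial, as $\SO(3)$
is connected. The two spectral sequences now give
\[
\dim H^*(\Spin/H)\le(4+2)\dim H^*(\Gr,\Pi).
\]
We have $\dim H^*(\Gr)=\binom73=35$. Setting $\mathsf w_1=0$ in the usual
presentation of $H^*(\Gr)$ by Stiefel--Whitney classes leaves
$\f[\mathsf w_2,\mathsf w_3]/(\mathsf w_2^3+\mathsf w_3^2,\,\mathsf w_2^2\mathsf w_3)$,
of dimension $7$. By the Gysin sequence, $\dim H^*(\Gr,\f C_2)=14$. The bound is
$6(35+35+14)=504$.
\end{proof}

\subsection*{The maximal elementary abelian subgroups}
We exhibit two families of rank four subgroups of $C$.

The first comes from the $30$ codes in each conjugate of our frame. It has $4050$
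members, and each code commutes with the seven $D_4$-involutions in its frame.

For the second, write $\Psi=\{\pm\epsilon_i\pm\epsilon_j:i<j\le4\}$ inside a
subsystem $D_6=\{\pm\epsilon_i\pm\epsilon_j:i<j\le6\}$, and let $\beta$ be a root
perpendicular to $D_6$. The roots outside $D_6\cup\{\pm\beta\}$ involve all six
$\epsilon_i$. Consider the frame
\[
\epsilon_1,\ \epsilon_2,\ \epsilon_3,\ \epsilon_4,\
\epsilon_5+\epsilon_6,\ \epsilon_5-\epsilon_6,\ \beta .
\]
The words meeting $\{\epsilon_1,\ldots,\epsilon_4\}$ evenly lie in $W^+$. Seven
of them are $D_4$-involutions, namely $\{\epsilon_1,\ldots,\epsilon_4\}$ and the
words $\{\epsilon_i,\epsilon_j,\epsilon_5+\epsilon_6,\epsilon_5-\epsilon_6\}$. So
the six codes containing $\{\epsilon_1,\ldots,\epsilon_4\}$ lie in $W^+$. Each
commutes with these seven involutions and contains three of them, and $W(D_4)$
permutes the six codes transitively. The frame determines $\Psi$, since just its
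last three lines contain roots, and triality gives three such frames for each
$\Psi$. We obtain one class of $315\cdot3\cdot6=5670$ subgroups. Let $V'$ be one
of them; then $\abs{W_C(V')}=2903040/(5670\cdot16)=32$.

\begin{proposition}
\label{prop:CM}
These $9720$ subgroups are all the rank four subgroups of $C$. The ring $H^*(G)$
is Cohen--Macaulay of dimension four and is detected on rank four subgroups.
Every maximal elementary abelian $2$-subgroup of $G$ has rank four.
\end{proposition}

\begin{proof}
Let $H$ have $\nu$ rank four subgroups. Count the pairs consisting of a rank four
subgroup of $C$ and a $D_4$ subsystem that it stabilizes. This gives
$315\nu\ge7\cdot9720$, so $\nu\ge216$. But $21504\cdot216/9216=504$. By
Lemma~\ref{lemma:504}, $\nu=216$ and equality holds in Lemma~\ref{lemma:count}.
There are no further rank four subgroups, for each would stabilize a subsystem,
$315$ being odd.

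As $H$ has odd index in $G$, transfer makes $H^*(G)$ a direct summand of the
finite $H^*(G)$-module $H^*(H)$. So it inherits both properties. Finally, a
connected graded Cohen--Macaulay ring is equidimensional.
\end{proof}

\noindent
We sort the $30$ codes $K$ of our frame under $\GL_3(2)$. The stabilizer of a
nonzero word of $K_4$ acts on the six codes containing it as $S_3$ acts on itself
by conjugation. The identity is $K_4$, the transpositions have
$\dim K\cap K_4=2$, and the $3$-cycles have $\dim K\cap K_4=1$. This gives orbits
of lengths $1$, $7$ and $14$. An element of order $7$ fixes one of the remaining
eight codes. Only $K_4$ is fixed by the whole group, so this code has stabilizer
$7{:}3$ and the eight form one orbit.

Choose $K_1$ with $K_1\cap K_4=0$, and subspaces $F_1<F_2<K_4$ of dimensions $1$
and $2$. Put $K_{i+1}=F_i+(K_1\cap F_i^\perp)$ for $i=1,2$. Let $V_i\le C$ be the
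preimage of $K_i$, and $U$ that of $F_1$. Then $V_i$ has $2^i-1$ elements of class
2A, and
\[
V_{12}=V_1\cap V_2,\qquad V_{23}=V_2\cap V_3,\qquad V_{34}=V_3\cap V_4
\]
have rank three. The 2A elements of $V_2$ and $V_3$ are the involutions of $U$
and $V_{34}$ respectively. Note that $U\le V_{23}$ and $U\cap V_{12}=\gen z$.

\begin{lemma}
\label{lemma:Weyl}
The groups $V_1,\ldots,V_4$ represent the classes of rank four subgroups of $G$,
and are self-centralizing. The groups $W_i=W_G(V_i)$ are as follows.
\begin{enumerate}
\item $W_1$ consists of the automorphisms that fix $z$ and act on $V_1/\gen z$
through a certain group $7{:}3$.
\item $W_2$ consists of those that preserve $U$ and act on $V_2/U$ through $C_3$.
\item $W_3$ is the stabilizer of the flag $\gen z<V_{34}$.
\item $W_4=\GL_4(2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The centralizer of $V_i$ lies in $C$, so it is $V_i$. The words induce all
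transvections of $V_i$ with centre $z$, and $W_C(V_i)$ is the extension of this
group $2^3$ by the stabilizer of $K_i$ in $\GL_3(2)$. For $i=1,\ldots,4$ the
stabilizers are $7{:}3$, $A_4$, $S_4$ and $\GL_3(2)$.

The five $C$-classes, those of $V_1,\ldots,V_4$ and $V'$, correspond to the
$G$-classes of subgroups $V$ together with a $W_G(V)$-orbit on the 2A elements of
$V$. The point stabilizer is $W_C$. The numbers of 2A elements are
$1,3,7,15$ and $7$. So $W_1$, $W_2$ and $W_4$ are transitive on these elements,
of orders $168$, $288$ and $20160$. This proves (1) and (4). A Sylow $2$-subgroup
of $W_2$ lies in $2^3.A_4$ and so acts trivially on $V_2/U$. Comparing orders
gives (2).

If $V'$ were not conjugate to $V_3$, then $W_G(V')$ would have order $7\cdot32$.
Its action on the subgroup spanned by the 2A elements has kernel of order at most
$8$, so its image in $\GL_3(2)$ would have order divisible by $28$ and prime to
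$3$. There is no such subgroup. Hence $W_3$ has two orbits on seven points, with
stabilizers of orders $192$ and $32$. So it fixes $z$ and has order $192$, which
proves (3).
\end{proof}

\section{Compatible elements}
\label{sec:ring}
\noindent
By Proposition~\ref{prop:CM}, $H^*(G)$ embeds in
$I_1\times I_2\times I_3\times I_4$, where $I_i=H^*(V_i)^{W_i}$. We write $P(M)$
for the Poincar\'e series of a graded space $M$.

\subsection*{The invariants of $V_3$ and $V_4$}
On either group let $\tau$ be the linear form with kernel $V_{34}$. The class
$\lambda(\lambda+\tau)$ depends only on $\lambda|_{V_{34}}$, and does so
additively. Let $\eta_1,\eta_2,\eta_3$ be the classes belonging to a basis
$\lambda_1,\lambda_2,\lambda_3$ of $V_{34}^*$ with
$\lambda_1(z)=\lambda_2(z)=0$. Put
\begin{gather*}
\rho=\eta_1^2+\eta_1\eta_2+\eta_2^2,\qquad\sigma=\eta_1\eta_2(\eta_1+\eta_2),\\
\kappa=\eta_3(\eta_3+\eta_1)(\eta_3+\eta_2)(\eta_3+\eta_1+\eta_2).
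\end{gather*}
Then $I_3=Q[\tau]$ with $Q=\f[\rho,\sigma,\kappa]$. The Dickson algebra $\dd$ of
the $\eta_i$ is generated by
\[
p_8=\rho^2+\kappa,\qquad p_{12}=\rho\kappa+\sigma^2,\qquad p_{14}=\sigma\kappa ,
\]
and $I_4\subseteq\dd[\tau]$ is generated by the Dickson invariants
\[
d_8=p_8+\tau^8,\quad d_{12}=p_{12}+\tau^4p_8,\quad
d_{14}=p_{14}+\tau^2p_{12},\quad d_{15}=\tau p_{14}.
\]
Since $Q/(p_8,p_{12},p_{14})=\f[\rho,\sigma]/(\rho^3+\sigma^2,\rho^2\sigma)$, the
elements $1,\rho,\sigma,\rho\sigma,\sigma^2,\rho\sigma^2,\kappa$ are a
$\dd$-basis of $Q$. We note that
\begin{equation}
\label{eq:Q}
\rho^2\sigma=p_8\sigma+p_{14},\qquad\sigma^3=p_{12}\sigma+p_{14}\rho .
\end{equation}

For $g\in Q$ and $1\ne\zeta\in V_{34}$, let $g^\zeta$ be the image of $g$ under
any element of $\GL(V_{34})$ that takes $z$ to $\zeta$. Put $g^1=0$, and call $g$
\emph{linear} if $\zeta\mapsto g^\zeta$ is additive. The elements $\sigma$,
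$\rho\sigma$ and $\sigma^2$ are linear: for them $g^\zeta$ is the determinant
with rows $(\lambda_i(\zeta),\eta_i^m,\eta_i^n)$, where $(m,n)$ is $(1,2)$,
$(1,4)$ and $(2,4)$ respectively. As $\det(\eta_i,\eta_i^2,\eta_i^4)\ne0$, these
three functions are a basis of the additive functions $V_{34}\to\f(\eta_1,\eta_2,\eta_3)$.
The coefficients of any linear $g$ in this basis are unique, hence invariant, so
they lie in the fraction field of $\dd$. Our three elements belong to a
$\dd$-basis of $Q$. Therefore
\begin{equation}
\label{eq:linear}
\text{the linear elements of $Q$ are }\ \dd\sigma\oplus\dd\rho\sigma\oplus\dd\sigma^2 .
\end{equation}

\subsection*{The invariants of $V_1$ and $V_2$}
Choose $b\in(V_{12}\cap V_{23})\setminus U$. It has class 2B. Let $\chi$ be the
nontrivial character of $C_G(b)=\gen b\times M_{12}$. On any conjugate of $V_3$
containing $b$, the form $\chi$ is fixed by the stabilizer of $b$. That group
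acts on the conjugate of $V_{34}$ as the stabilizer of a point, which fixes no
nonzero form. So on this conjugate $\chi$ is the form called $\tau$ above. In
particular $\chi$ vanishes on $U$.

On $V_2$ put $\tau=\chi|_{V_2}$, and let $s$ be the form with kernel $V_{23}$.
These are a basis of $(V_2/U)^*$. For $1\ne\zeta\in U$ let $n_\zeta$ be the
product of the four forms on $V_2$ that vanish on $\zeta$ but not on $U$. The
three $n_\zeta$ have sum zero. Let $e_8$ and $e_{12}$ be their other two
elementary symmetric functions. Then $I_2=\Gamma[e_8,e_{12}]$, where
$\Gamma=\f[s,\tau]^{C_3}$ is generated by
\[
\gamma_2=s^2+s\tau+\tau^2,\qquad\gamma_3=s\tau(s+\tau),\qquad
\alpha=\tau^3+\tau s^2+s^3,
\]
subject to $\alpha^2+\alpha\gamma_3+\gamma_3^2=\gamma_2^3$.

Similarly $I_1=J[e]$, where $J=H^*(V_1/\gen z)^{7:3}$ and $e$ is the product of
the eight forms that do not vanish on $z$. On $V_{12}$ the classes $e$ and $e_8$
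agree, and the kernel of restriction from $I_2$ is $e_{12}I_2$. Identifying
$V_{12}/\gen z$ with $V_2/U$, restriction maps $J$ to $\Gamma$.

Let $\Gamma_0\subseteq\Gamma$ consist of the elements that are congruent modulo
$s^2$ to a polynomial in $\tau$. It contains
\[
x_3=\alpha,\qquad x_4=\gamma_2^2,\qquad x_5=\gamma_2(\alpha+\gamma_3),\qquad
\theta=\gamma_3^2,
\]
and $x_i\equiv\tau^i$ modulo $s^2$.

\begin{lemma}
\label{lemma:J}
\begin{enumerate}
\item These four elements generate $\Gamma_0$, and
$\Gamma=\Gamma_0+\Gamma_0\gamma_2+\Gamma_0\gamma_3$. Moreover
\[
P(\Gamma_0)=\frac{(1+t^5)(1+t^6)}{(1-t^3)(1-t^4)}
=P(\Gamma)-\frac{t^2+t^3+t^7}{1-t^3}.
\]
\item Restriction induces $J/uJ\cong\Gamma_0$, where $u\in J$ is the product of
the seven nonzero forms. The unique lifts of $x_3,x_4,x_5,\theta$ to $J$ satisfy
\begin{equation}
\label{eq:J}
x_5^2=x_4(x_3^2+\theta)+ux_3,\qquad
\theta^2=x_4^3+x_3^4+x_3^2\theta+ux_5 .
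\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Gamma'$ be the subring they generate. From
$\gamma_2\gamma_3=x_5+x_3\gamma_2$ we get
$\Gamma=\Gamma'+\Gamma'\gamma_2+\Gamma'\gamma_3$. Also
$\theta\gamma_2=x_4^2+x_3x_5$ and $\theta\gamma_3=x_4x_5+x_3^3$, so
$\theta\Gamma\subseteq\Gamma'$. An invariant divisible by $s^2$ is divisible by
$\theta$. Hence $\Gamma_0/\theta\Gamma$ has dimension one in degrees
$0,3,4,5,\ldots$, where it is spanned by monomials in the $x_i$, and is zero in
degrees $1$ and $2$. Thus $\Gamma'=\Gamma_0$. The formulae follow from
$P(\Gamma_0)=1+t^3/(1-t)+t^6P(\Gamma)$ and
$P(\Gamma)=(1+t^3)/((1-t^2)(1-t^3))$.

(2) The kernel is $uJ$, since $7{:}3$ is transitive on the hyperplanes of
$V_1/\gen z$. Some element of order three in $W_1$ fixes $b$. It fixes $\chi$,
but no nonzero form on $V_1/\gen z$ that vanishes on $b$. So an element of $J$,
expanded in $\chi$ and the forms vanishing on $b$, has no term of degree one in
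the latter. Its restriction therefore lies in $\Gamma_0$.

Identify $V_1/\gen z$ with $\mathbb F_8$, and let $x_3\in J$ be the norm form.
Put $x_4=Sq^1x_3$ and $x_5=Sq^2x_3$. All three are nonzero on $\gen b$, so they
restrict to the only nonzero elements of $\Gamma_0$ in their degrees. The Dickson
invariant $\theta\in J$ of degree six restricts to $\gamma_3^2$. This proves
surjectivity.

Both $x_5^2+x_4(x_3^2+\theta)$ and $\theta^2+x_4^3+x_3^4+x_3^2\theta$ vanish in
$\Gamma_0$, so they are multiples of $u$. As $Sq^1\theta=u$ and $Sq^1x_4=0$,
applying $Sq^1$ to them gives $x_4u$ and $x_3^2u$. So they are nonzero, and must
be $ux_3$ and $ux_5$.
\end{proof}

\subsection*{Three conditions}
For $1\ne\zeta\in U$ define a ring homomorphism
$\phi_\zeta\colon I_3\to H^*(V_2)/(s^2)$ by
\[
\tau\mapsto\tau,\qquad\rho\mapsto n_\zeta,\qquad\sigma\mapsto s\tau n_\zeta,
\qquad\kappa\mapsto n_\zeta^2+e_8 .
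\]
It sends $p_8,p_{12},p_{14}$ to $e_8,e_{12},s\tau e_{12}$. Call
$(f_1,f_2,f_3,f_4)\in\prod I_i$ \emph{compatible} if the following hold.
\begin{enumerate}
\item[(a)] $f_1$ and $f_2$ agree on $V_{12}$.
\item[(b)] Each $\phi_\zeta(f_3)$ is congruent to $f_2$ modulo $s$, and their sum
is congruent to $f_2$ modulo $s^2$.
\item[(c)] Write $f_3=\sum\tau^kg_k$ and $f_4=\sum\tau^kh_k$ with $g_k\in Q$ and
$h_k\in\dd$. Then the function on the vector space $V_{34}$ with value $h_k$ at
$1$ and $g_k^\zeta$ at $\zeta\ne1$ is a polynomial of degree at most $k$.
\end{enumerate}
Each condition is preserved by sums and products, so the compatible elements form
a graded ring $R$. Condition (c) is empty for $k\ge3$.

\begin{lemma}
\label{lemma:necessary}
$H^*(G)\subseteq R$.
\end{lemma}

\begin{proof}
Condition (a) is clear. For (c), apply Lemma~\ref{lemma:local} to $V=V_4$ and
$E=V_{34}$. Here $Z=E$, and $V^z=V_3$ because $[V_4,V_3]=\gen z$. The stabilizer
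of $E$ in $N_G(V_4)$ permutes the $V^\zeta$ as it permutes the $\zeta$. So a class
of $G$ restricts to $\sum\tau^kg_k^\zeta$ on $V^\zeta$ for $\zeta\ne1$. The
generators of $H^*(Y)$ restrict to $\ell(\zeta)\tau$ with $\ell$ affine, or to
linear combinations of the $\eta_i$ that do not depend on $\zeta$. This gives (c).

For (b), take $V=V_2$ and $E=V_{23}$. Now $Z=U$, and again $V^z=V_3$. The
stabilizer of $E$ in $W_2$ is transitive on $U\setminus1$. So for $\zeta\ne1$ the
group $V^\zeta$ is conjugate to $V_3$, with $\zeta$ in the role of $z$. As
$Y\le C_G(b)$, we may identify each $V^\zeta$ with $V_2$ by a map that fixes $E$
and preserves $\chi$. We may then take $\eta_1=s(s+\tau)$, and we find
\[
\rho=n_\zeta+\eta_1^2,\qquad\sigma=\eta_1n_\zeta,\qquad\kappa=n_\zeta^2+e_8
\]
on $V^\zeta$. So modulo $s^2$ the restriction to $V^\zeta$ is $\phi_\zeta(f_3)$.
Every character of $Y$ vanishes on $U=[Y,V]$, so after adding $\chi$ if necessary
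it vanishes on $E$. By Lemma~\ref{lemma:local}, the restriction of any class of
$Y$ is therefore constant in $\zeta$ modulo $s$, and affine in $\zeta$ modulo
$s^2$. An affine function on $U$ has sum zero, and (b) follows.
\end{proof}

\subsection*{Sixteen generators}
Consider the following elements, where $k\ge0$.
\[
\begin{array}{c|c|cccc}
&\text{degree}&V_1&V_2&V_3&V_4\\ \hline
x_i\ (i=3,4,5)&i&x_i&x_i&\tau^i&0\\
\theta&6&\theta&\theta&0&0\\
u&7&u&0&0&0\\
c&8&e&e_8&p_8&d_8\\
m_{12}&12&0&e_{12}&p_{12}&d_{12}\\
m_{14}&14&0&\gamma_2e_{12}&p_{14}+\tau^2p_{12}&d_{14}\\
m_{15}&15&0&\gamma_3e_{12}&\tau p_{14}&d_{15}\\
v_k&7+k&0&0&\tau^{k+1}\sigma&0\\
w_k&11+k&0&0&\tau^{k+1}\rho\sigma&0\\
y_k&13+k&0&0&\tau^{k+1}\sigma^2&0
\end{array}
\]
They are compatible. For (b), use $\gamma_2\equiv\tau^2+s\tau$ and
$\gamma_3\equiv s\tau^2$ modulo $s^2$, and $\sum n_\zeta=\sum n_\zeta^2=0$. For
(c), use \eqref{eq:linear} in the last three rows; in the others $f_3\equiv f_4$
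modulo $\tau^3$. Since
\begin{equation}
\label{eq:abbrev}
v_{k+3}=x_3v_k,\qquad w_{k+3}=x_3w_k,\qquad y_{k+1}=v_0v_k,
\end{equation}
they all lie in the subring generated by the sixteen elements
\[
x_3,\,x_4,\,x_5,\,\theta,\,u,\,c,\,m_{12},\,m_{14},\,m_{15},\,
v_0,\,v_1,\,v_2,\,w_0,\,w_1,\,w_2,\,y_0 .
\]

\begin{proposition}
\label{prop:R}
These sixteen elements generate $R$, and
\begin{equation}
\label{eq:P}
P(R)=P(I_1)+t^{12}P(I_2)+P\bigl((d_{14},d_{15})^2I_4\bigr)+P(N),
\end{equation}
where $N$ is the free $\f[c,m_{12},m_{14}]$-module on the elements
\begin{equation}
\label{eq:N}
v_k,\quad w_k,\quad y_k,\quad v_0w_k,\quad v_0y_k,\quad w_0y_k,\quad v_0w_0y_k
\qquad(k\ge0).
\end{equation}
\end{proposition}

\begin{proof}
We filter $R$ by the vanishing of $f_1$, then $f_2$, then $f_4$. In each layer we
find the possible values, and realize them by polynomials in the generators.

\emph{First layer.} By Lemma~\ref{lemma:J}, every $f_1\in I_1$ is realized.

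\emph{Second layer.} If $f_1=0$ then $f_2\in e_{12}I_2$ by (a). By
Lemma~\ref{lemma:J}(1), multiples of $m_{12},m_{14},m_{15}$ realize every such
$f_2$.

\emph{Third layer.} Let $f_1=f_2=0$. The images of $\tau,\rho,\kappa$ under
$\phi_\zeta$ are algebraically independent modulo $s$, so the first half of (b)
puts each $g_k$ in $\sigma Q$. We have $\sigma Q=M\oplus\dd p_{14}$, where $M$ has
$\dd$-basis
\[
\sigma,\quad\rho\sigma,\quad\sigma^2,\quad\rho\sigma^2,\quad\sigma^3,\quad
\rho\sigma^3 .
\]
The map $\sum\phi_\zeta$ kills $M$ and sends $dp_{14}$ to
$s\tau e_{12}\,d(e_8,e_{12},0)$ for $d\in\dd$. As $\tau,e_8,e_{12}$ are
algebraically independent modulo $s$, the second half of (b) gives
\[
g_k\in M\oplus\dd p_{14}^2\qquad\text{for all }k .
\]
The basis elements of $M$ are linear, or products of two linear elements. A
polynomial of degree at most two on $V_{34}$ has sum zero. So
$\sum_\zeta g^\zeta=0$ for $g\in M$, and (c) shows that
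\begin{equation}
\label{eq:h}
h_k\text{ is the component of $g_k$ in }\dd p_{14}^2\qquad\text{for }k\le2 .
\end{equation}
Hence $f_4$ lies in the ideal $(\tau^3,p_{14}^2)$ of $\dd[\tau]$. This ideal
contains $(d_{14},d_{15})^2$, and modulo it $1,d_{14},d_{15}$ are linearly
independent over $\f[d_8,d_{12}]$. So $f_4\in(d_{14},d_{15})^2I_4$. Every such
$f_4$ is realized, because
\[
m_{14}^2+x_4m_{12}^2,\qquad m_{14}m_{15}+x_3m_{12}m_{14}+x_5m_{12}^2,\qquad
m_{15}^2+\theta m_{12}^2
\]
vanish on $V_1$ and $V_2$.

\emph{Fourth layer.} Suppose that $f_4=0$ too. Then $g_0=0$ and $g_1$ is linear
by (c), and $g_2\in M$ by \eqref{eq:h}. Equation~\eqref{eq:Q} gives
\begin{equation}
\label{eq:top}
\rho\sigma^4=p_{12}\rho\sigma^2+p_8p_{14}\sigma+p_{14}^2 .
\end{equation}
So by \eqref{eq:linear}, $f_3$ lies in the free $\dd[\tau]$-module on
\[
\tau\sigma,\quad\tau\rho\sigma,\quad\tau\sigma^2,\quad\tau^2\rho\sigma^2,\quad
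\tau^2\sigma^3,\quad\tau^2\rho\sigma^3,\quad\tau^3\rho\sigma^4 .
\]
This is $N$, since $\dd[\tau]$ is the polynomial ring on $\tau$ and the
$V_3$-components of $c,m_{12},m_{14}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (2) and (3) follow from Proposition~\ref{prop:CM} and
Lemma~\ref{lemma:Weyl}. The nilradical is zero because the ring embeds in a
product of polynomial rings.

Write $[n]_q=1+q+\cdots+q^{n-1}$. Multiplying \eqref{eq:P} by
$(1-t^8)(1-t^{12})(1-t^{14})(1-t^{15})$ gives
\begin{multline*}
(1+t^5)(1+t^6)(1+t^7)[3]_{t^4}[5]_{t^3}+t^{12}(1+t^3)[7]_{t^2}[5]_{t^3}\\
+(t^{28}+t^{29}+t^{30}-t^{43}-t^{44})
+\bigl((1+t^7)(1+t^{11})(1+t^{13})-1\bigr)[15]_t ,
\end{multline*}
which expands to the polynomial $f$ of part (4). As $f$ is symmetric, $P(R)$
satisfies $P(1/t)=t^4P(t)$. By Benson--Carlson duality, so does $P(H^*(G))$.

Let $B\subseteq H^*(G)$ be a polynomial subalgebra over which $H^*(G)$ is finite
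and free. Then $R\subseteq\prod I_i$ is a finitely generated torsion-free
$B$-module. It contains $H^*(G)$, and has the same rank by
Lemma~\ref{lemma:transfer}. So the pole of $P(R/H^*(G))$ at $t=1$ has order at
most three. The functional equation makes this order even. Hence $R/H^*(G)$ has
dimension at most two, and is annihilated by two coprime elements of $B$. An
element of $R$ has coordinates in the fraction field of $B$ with respect to a
basis of $H^*(G)$, and their denominators divide both of these elements. Thus
$H^*(G)=R$. This proves (4), and (1) is Proposition~\ref{prop:pres} below.
\end{proof}

\appendix
\section{A minimal ring presentation}
\label{app}
\noindent
We use the sixteen generators above, and regard \eqref{eq:abbrev} as defining
abbreviations. The letter $a$ stands for $v$ or $w$, and $k$ runs over $0,1,2$.
The number of relations in each family is shown in brackets.

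\begin{enumerate}
\item[(R1)] [2] The equations \eqref{eq:J}.
\item[(R2)] [17] $ua_k=uy_0=\theta a_k=\theta y_0=0$ and
$um_{12}=um_{14}=um_{15}=0$.
\item[(R3)] [5]
\begin{align*}
x_4m_{14}&=x_3m_{15}+(x_3^2+\theta)m_{12},&
\theta m_{14}&=(x_4^2+x_3x_5)m_{12},\\
x_5m_{14}&=x_4m_{15}+x_3x_4m_{12},&
\theta m_{15}&=(x_4x_5+x_3^3)m_{12},\\
x_5m_{15}&=x_3^2m_{14}+x_4^2m_{12}.
\end{align*}
\item[(R4)] [15] $x_4a_k=a_{k+4}$, \ $x_5a_k=a_{k+5}$ \ and \
$x_{k+3}y_0=y_{k+3}$.
\item[(R5)] [16] $v_iw_k=v_0w_{i+k}$, \ $a_iy_0=a_0y_i$ \ and \
$a_ia_j=a_0a_{i+j}$, for $1\le i\le j\le2$.
\item[(R6)] [7] $m_{15}a_k=m_{14}a_{k+1}+m_{12}a_{k+3}$ \ and \
$m_{15}y_0=m_{14}y_1+m_{12}y_3$.
\item[(R7)] [6] $w_0w_k=cy_{k+1}+m_{15}v_k$ \ and \
$y_0y_k=m_{12}y_{k+1}+m_{15}w_k$.
\item[(R8)] [3] $x_{k+3}(m_{14}^2+x_4m_{12}^2)
=v_0w_0y_k+m_{12}v_0w_{k+1}+cm_{15}v_{k+1}$.
\end{enumerate}
The last three have degrees $31$, $32$ and $33$, and the others have degree at
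most $28$.

\begin{proposition}
\label{prop:pres}
These $71$ relations form a minimal presentation of $R$.
\end{proposition}

\begin{proof}
The relations hold, as one reads off from the table of generators. Use
$\alpha^2+\alpha\gamma_3+\gamma_3^2=\gamma_2^3$ for (R1) and (R3) on $V_2$,
equation \eqref{eq:Q} for (R7), and \eqref{eq:top} for (R8).

\emph{They suffice.} Let $\hat R$ be the ring they define, and $\hat N$ the ideal
generated by the $v_k$, $w_k$ and $y_0$. It is enough to bound $P(\hat R)$
coefficientwise by \eqref{eq:P}.

Let $a$ and $a'$ now be any of the letters $v,w,y$. Multiplying (R4)--(R7) by
powers of $x_3$ and by $v_0$ shows that in $\hat R$ we have $x_ia_k=a_{i+k}$ for
$i=3,4,5$, that $a_ia'_j$ depends only on $i+j$, and that (R6) and (R7) hold for
all $k\ge0$, the former with any letter. So in a product of letters we can move
the indices onto one factor, absorb the $x_i$, and replace a repeated letter by
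single letters, using (R7) or $v_0v_k=y_{k+1}$. Then (R6) removes $m_{15}$, while
$u$ and $\theta$ act as zero. Hence \eqref{eq:N} spans $\hat N$ over
$\f[c,m_{12},m_{14}]$, and $P(\hat N)\le P(N)$.

Let $\hat I$ be the ideal of $\hat R/\hat N$ generated by $m_{12},m_{14},m_{15}$.
By (R1), the quotient by $\hat I$ is spanned over $\f[x_3,x_4,u,c]$ by
$1,x_5,\theta,x_5\theta$. So its series is at most $P(I_1)$. The same argument
and Lemma~\ref{lemma:J} show that (R1) with $u=0$ presents $\Gamma_0$. As
$u\hat I=0$, this makes $\hat I$ a $\Gamma_0$-module.

Let $\mathfrak x=(x_3,x_4,x_5,\theta)\subseteq\Gamma_0$. By (R3) and (R8), in
$\hat I$ we have
\[
\mathfrak xm_{15}\subseteq\mathfrak xm_{12}+\mathfrak xm_{14},\qquad
\mathfrak xm_{14}^2\subseteq\mathfrak xm_{12}^2+\mathfrak xm_{12}m_{14}.
\]
So $\hat I$ is spanned over $\f[c,m_{12}]$ by the monomials $m_{14}^im_{15}^j$
with $i+j\ge2$, together with
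$\Theta=\Gamma_0m_{12}+\Gamma_0m_{14}+\Gamma_0m_{15}$. The monomials account for
the third term of \eqref{eq:P}. By (R3), $\Theta/\Gamma_0m_{12}$ is spanned over
$\f[x_3]$ by $m_{14}$, $m_{15}$ and $x_5m_{14}$. So
$P(\Theta)\le t^{12}P(\Gamma)$ by Lemma~\ref{lemma:J}(1), which accounts for the
second term.

\emph{They are minimal.} No relation has a linear term, so the generators are
minimal. In the polynomial ring on the generators, let $\mathfrak m$ be the ideal
of the variables and $\mathfrak a$ that of the relations. Suppose that a nonempty
sum of relations of one degree lies in $\mathfrak{ma}$. Then its quadratic part
vanishes.

In (R1)--(R5), each left hand side is a quadratic monomial that occurs in no other
relation. The quadratic parts in (R6) and (R7) are
\begin{gather*}
m_{15}a_0+m_{14}a_1,\quad m_{15}a_1+m_{14}a_2,\quad m_{15}a_2
\quad(a=v,w),\qquad m_{15}y_0,\\
w_0w_k+m_{15}v_k\quad(k=0,1,2),\qquad
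y_0^2+m_{15}w_0,\quad m_{15}w_1,\quad m_{15}w_2 .
\end{gather*}
The only dependence among them is the repetition of $m_{15}w_2$. So our sum is
either the sum of those two relations, in degree $28$, or one of (R8).

In the first case, set all generators except $v_0,v_1,y_0$ equal to zero. The sum
becomes $v_0v_1y_0$. The relations of lower degree become zero or
\[
v_1^2,\qquad v_1y_0+v_0^3,\qquad v_0^2v_1,\qquad y_0^2,\qquad v_0^2y_0 .
\]
The only nonzero element of degree $28$ in the ideal these generate is
$v_0v_1y_0+v_0^4$, a contradiction.

In the second case, map to a polynomial ring $\f[\tau,\xi]$ by
$x_i\mapsto\tau^i$, $m_{14}\mapsto\xi$ and $m_{15}\mapsto\tau\xi$, sending the
other generators to zero. Then (R1)--(R7) map to zero and (R8) to
$\tau^{k+3}\xi^2$. The image of $\mathfrak{ma}$ begins in degree $34$, again a
contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
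A.~Adem and R.~J. Milgram.
The mod $2$ cohomology rings of rank $3$ simple groups are Cohen--Macaulay.
In \emph{Prospects in topology}, Ann. of Math. Stud. 138, pages 3--12. Princeton
Univ. Press, 1995.

\bibitem{Benson:Co3}
D.~J. Benson.
Conway's group $\mathrm{Co}_3$ and the Dickson invariants.
\emph{Manuscripta Math.}, 85:177--193, 1994.

\bibitem{Benson:Solomon}
D.~J. Benson.
Cohomology of sporadic groups, finite loop spaces, and the Dickson invariants.
In \emph{Geometry and cohomology in group theory}, London Math. Soc. Lecture Note
Ser. 252, pages 10--23. Cambridge Univ. Press, 1998.

\bibitem{BC}
D.~J. Benson and J.~F. Carlson.
Projective resolutions and Poincar\'e duality complexes.
\emph{Trans. Amer. Math. Soc.}, 342:447--488, 1994.

\bibitem{BD}
M.~Blumstein and J.~Duflot.
A degree formula for equivariant cohomology rings.
arXiv:2202.07095.

\bibitem{Borel}
A.~Borel.
\emph{Seminar on transformation groups}.
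Ann. of Math. Stud. 46. Princeton Univ. Press, 1960.

\bibitem{CS}
T.~Chang and T.~Skjelbred.
The topological Schur lemma and related results.
\emph{Ann. of Math.}, 100:307--321, 1974.

\bibitem{Chapman}
G.~R. Chapman.
Generators and relations for the cohomology ring of Janko's first group in the
first twenty one dimensions.
In \emph{Groups---St Andrews 1981}, London Math. Soc. Lecture Note Ser. 71.
Cambridge Univ. Press, 1982.

\bibitem{ATLAS}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, and R.~A. Wilson.
\emph{Atlas of finite groups}.
Oxford Univ. Press, 1985.

\bibitem{KGE}
S.~A. King, D.~J. Green, and G.~Ellis.
The mod-$2$ cohomology ring of the third Conway group is Cohen--Macaulay.
\emph{Algebr. Geom. Topol.}, 11:719--734, 2011. arXiv:1005.2472.

\bibitem{Lynn}
R.~Lynn.
A degree formula for equivariant cohomology.
\emph{Trans. Amer. Math. Soc.}, 366:309--327, 2014.

\bibitem{Mui}
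H.~M\`ui.
Modular invariant theory and cohomology algebras of symmetric groups.
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 22:319--369, 1975.

\bibitem{Quillen:spin}
D.~Quillen.
The mod $2$ cohomology rings of extra-special $2$-groups and the spinor groups.
\emph{Math. Ann.}, 194:197--212, 1971.

\bibitem{Quillen:spectrum}
D.~Quillen.
The spectrum of an equivariant cohomology ring I, II.
\emph{Ann. of Math.}, 94:549--602, 1971.

\end{thebibliography}

\end{document}
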